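\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cE}{\mathcal{E}}

\title{The optimal diameter bound for the spectral radius of irregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the largest adjacency eigenvalue $\lambda_1$ of a connected irregular graph of order $n$, maximum degree $\Delta$ and diameter $D\geq 6$ satisfies
\[
\Delta-\lambda_1>\frac{1}{n\left(D-\frac52\right)},
\]
and that for no such $D$ can $\frac52$ be replaced by a larger number. The same holds for $D=5$ with at most finitely many exceptional graphs. For every fixed $\Delta\geq3$ we also find the second term of the best bound as $D\to\infty$.
\end{abstract}

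\section{Preliminaries}

Throughout, $G$ is a connected irregular simple graph with vertex set $V$, order $n$ and maximum degree $\Delta$, and $\lambda_1$ is the largest eigenvalue of its adjacency matrix $A$. We write $d_v$ for the degree of $v$, $N[v]$ for its closed neighbourhood and $B(v,j)$ for the set of vertices within distance $j$ of $v$. Also $t_+=\max(t,0)$.

Settling a conjecture from \cite{CGN}, Cioab\u{a} \cite{C} proved that
\begin{equation}\label{old}
\Delta-\lambda_1>\frac1{nD}
\end{equation}
when $G$ has diameter $D$. For later bounds of this kind, see Shi \cite{Shi} and Zhang \cite{Zhang}. Cioab\u{a} asked for the best constant in \eqref{old}, and Liu \cite[Section 7]{Liu} repeated the question for graphs of given maximum degree. Zhu \cite[Proposition 6.1]{Zhu} recently showed that the numerator $1$ cannot be replaced by a larger absolute constant, even when $\Delta=3$. If the diameter is unrestricted, the least value of $\Delta-\lambda_1$ for fixed $\Delta$ and large $n$ is now known asymptotically \cite{CS,FKC,HY,Liu,Zhu}.

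These results do not give the best bound for a given diameter. We determine it for every $D\geq6$: the infimum of $n(\Delta-\lambda_1)$ is exactly $1/(D-\frac52)$. We then fix $\Delta\geq3$ and show that $\frac52$ can be replaced by a multiple of $\ln D$. We find the optimal coefficient, which depends on the parity of $\Delta$. This answers Liu's question for each $\Delta\geq 3$.

Call $v$ \emph{full} if $d_v=\Delta$ and \emph{deficient} otherwise, and put $k_v=\Delta-d_v$. Form the multigraph $G^+$ by adding a vertex $o$ joined to each $v$ by $k_v$ edges. For $f\in\mathbb R^V$, extended by $f_o=0$, let
\[
\cE(f)=f^T(\Delta I-A)f=\sum_{uv\in E(G^+)}(f_u-f_v)^2 .
\]
We put
\[
\mu=\Delta-\lambda_1,\qquad \Phi(G)=\frac1{n\mu}=\max_{f\neq0}\frac{\|f\|^2}{n\,\cE(f)} .
\]
Regard the edges of $G^+$ as unit resistors (see \cite{DS} for the basic facts). For $\emptyset\neq U\subseteq V$, let $R(U)$ be the effective resistance between $o$ and $U$. Thus $1/R(U)$ is the minimum of $\cE(f)$ over all $f$ equal to $1$ on $U$.

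The form $\cE$ is the starting point of \cite{C,CGN}. The network $G^+$, the truncation of the eigenvector, and the counting of edges that leave a few consecutive vertices in an ordering all appear in the work on fixed $n$ and $\Delta$ \cite{CS,FKC,Zhu}. The nearly complete graphs that we use to fill up degrees are also standard there.

\section{The spectral radius and the diameter}

Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a connected irregular graph of order $n$, maximum degree $\Delta$ and diameter at most $D$. If $D\geq6$, or if $D=5$ and $\Delta\geq50$, then
\[
\Delta-\lambda_1>\frac1{n\left(D-\frac52\right)} .
\]
For every $D\geq5$ there is a sequence of connected irregular graphs of diameter $D$, with $\Delta\to\infty$, along which $n(\Delta-\lambda_1)\to1/(D-\frac52)$.
\end{theorem}

We need some preparation, in which $\Delta\geq3$. Let $x$ be the positive eigenvector for $\lambda_1$, scaled so that $\mu\sum_vx_v=1$. Call $x_v$ the \emph{height} of $v$, and $|x_u-x_v|$ the \emph{weight} of an edge $uv$ of $G^+$. The average height over $V$ is $\Phi(G)$. An edge \emph{crosses} $t\geq 0$ if exactly one of its ends has height greater than $t$.

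The eigenvalue equation at $v$ says that the sum of $x_v-x_u$ over the edges $vu$ of $G^+$ is $\mu x_v$. Adding these equations over $V$, and over $\{v:x_v>t\}$, gives
\begin{equation}\label{flow}
\sum_vk_vx_v=1,\qquad\text{and the edges crossing any $t$ have total weight at most }1 .
\end{equation}
In particular, the edges going up from a vertex have total weight at most $1$, and so do those going down. If $c$ is full, then $\sum_{v\in N[c]}(x_v-x_c)<0$, and expanding the squares about $x_c$ gives
\begin{equation}\label{nbhd}
\sum_{v\in N[c]}x_v^2\leq(\Delta+1)x_c^2+2 .
\end{equation}

For $\tau>0$, write $x=x'+y$ with $x'=\min(x,\tau)$ and $y=(x-\tau)_+$. Along any edge, $x'$ and $y$ change in the same direction as $x$. Hence
\begin{equation}\label{split}
\cE(x')+\cE(y)\leq\cE(x),\qquad \cE(x')\leq\mu\langle x,x'\rangle\leq\tau,\qquad \cE(y)\leq\mu\langle x,y\rangle .
\end{equation}

Let $s_i=1+(\Delta-1)+\dots+(\Delta-1)^{i-1}$, so that $s_1=1$, $s_2=\Delta$ and $s_3=\Delta^2-\Delta+1$.

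\begin{lemma}\label{tree}
Suppose that $G$ has diameter at most $D$ and that $f$ vanishes on $B(z,j)$, where $0\leq j\leq D$. Then, for every $H\subseteq V$,
\[
\sum_{v\in H}f_v^2\leq\cE(f)\sum_{i=1}^{D-j}\min(|H|,s_i).
\]
\end{lemma}
\begin{proof}
Take a breadth-first tree rooted at $z$. For $j<k\leq D$, let $f^{(k)}_v$ be the increment of $f$ on the $k$-th edge of the tree path from $z$ to $v$, or $0$ if there is no such edge. Then $f=\sum_kf^{(k)}$. A vertex of depth $k$ has at most $s_{D-k+1}$ descendants, itself included. So $\sum_{v\in H}(f_v^{(k)})^2\leq\min(|H|,s_{D-k+1})\,\cE_k$, where $\cE_k$ is the contribution to $\cE(f)$ of the tree edges between depths $k-1$ and $k$. Now apply the triangle and Cauchy--Schwarz inequalities.
\end{proof}

\begin{lemma}\label{low}
Some full vertex has height at most $\frac53$.
\end{lemma}
\begin{proof}
Take an edge $vc$ with $v$ deficient and $c$ full. If $x_v\leq\frac23$, then $x_c\leq\frac53$. Otherwise \eqref{flow} gives $k_v=1$ and $x_v\leq 1$, so $v$ has another neighbour $u$ in $G$. Considering the edges going down from $v$, we get $x_v+(x_v-x_u)_+\leq1$. Thus $x_u\geq2x_v-1>1-x_v$, and $u$ is full by \eqref{flow}. One of $c,u$ has height at most $x_v+\frac12\leq\frac32$.
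\end{proof}

Call $G$ \emph{special} if it has exactly one deficient vertex, and this vertex has degree $1$ or $\Delta-1$. The degree sum shows that $\Delta$ is then odd. The source of the constant $\frac52$ is the next result, which we prove in Section 3.

\begin{theorem}\label{res}
Let $\Delta\geq3$, and suppose that every vertex of $G$ is within distance $2$ of $U\subseteq V$. Then $R(U)\leq\frac32+\frac5{2\Delta}$. If $G$ is not special, then $R(U)\leq\frac32+\frac3{2\Delta}$, and $R(U)\leq\frac32$ when $\Delta\geq8$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $T=D-\frac52$. If $\Delta=2$, then $G$ is a path and $\mu=4\sin^2\frac{\pi}{2n+2}\geq8/(n+1)^2$. So $\Phi(G)\leq(n+3)/8\leq(D+4)/8<T$.

Let $\Delta\geq3$, and suppose for a contradiction that $\Phi(G)\geq T$. Define
\[
\tau=\min_{z\in V}\ \max_{v\in B(z,2)}x_v,\qquad U=\{v:x_v\geq\tau\},\qquad R=R(U).
\]
Every vertex is within distance $2$ of $U$, and $y=(x-\tau)_+$ vanishes on some ball $B(z,2)$. Since $x'=\tau$ on $U$, we have $\tau^2\leq R\,\cE(x')$. In particular, $\tau\leq R$ by \eqref{split}.

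We claim that if $R\leq\frac32+\varepsilon$ with $0\leq\varepsilon\leq1$, then every $X\subseteq V$ satisfies
\begin{equation}\label{key}
\sum_{v\in X}\left(T-\frac{x_v^2}T\right)\leq\varepsilon s_3+\Delta+1 .
\end{equation}
Let $H=V\setminus X$ and $\beta=\sum_{i=1}^{D-2}\min(|H|,s_i)$. By Lemma \ref{tree} and \eqref{split},
\[
\sum_{v\in H}x_v^2\leq\left(\sqrt{R|H|\,\cE(x')}+\sqrt{\beta\,\cE(y)}\right)^2\leq(R|H|+\beta)\,\cE(x).
\]
Since $\min(|H|,s_3)\leq(1-\varepsilon)|H|+\varepsilon s_3$, we have $R|H|+\beta\leq T|H|+\varepsilon s_3+\Delta+1$. Also $\cE(x)=\sum x_v^2/\sum x_v\geq\Phi(G)\geq T$. Therefore
\[
nT\leq\frac{\|x\|^2}{\cE(x)}\leq\sum_{v\in X}\frac{x_v^2}T+T|H|+\varepsilon s_3+\Delta+1,
\]
which is \eqref{key}. Note that the left side of \eqref{key} increases with $T$.

First let $X$ be the closed neighbourhood of the vertex given by Lemma \ref{low}. By \eqref{nbhd} and $T\geq\frac52$, the left side of \eqref{key} is at least $\frac{25}{18}(\Delta+1)-\frac45>\Delta+1$. Hence $R>\frac32$. If $D\geq6$, the left side exceeds $2.7(\Delta+1)-0.6$, so that $\varepsilon s_3>1.7\Delta+1.1$. This is false for $\varepsilon=\frac3{2\Delta}$, and also for $\Delta=3$ and $\varepsilon=\frac56$. So for $D\geq 6$ we have $R>\frac32+\frac3{2\Delta}$ and, by Theorem \ref{res}, $\Delta\neq3$. Under either hypothesis of the theorem, it follows from Theorem \ref{res} that
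\[
G\text{ is special},\qquad\Delta\geq5,\qquad 1+\frac1{\Delta-1}+\frac25<R\leq\frac32+\frac5{2\Delta}.
\]

Let $w$ be the deficient vertex. If $d_w=\Delta-1$, put $b=w$. Then $x_b=1$, and the $\Delta$ vertices of $N[b]$ have $\sum x_v^2\leq\Delta+3$ by \eqref{flow}. If $d_w=1$, let $b$ be the neighbour of $w$. Then $x_b\leq1+\frac1{\Delta-1}$, and the $\Delta+1$ vertices of $N[b]$ have $\sum x_v^2\leq\Delta+8$ by \eqref{nbhd}. Since $T^2>5$, in both cases
\[
\sum_{v\in N[b]}\left(T-\frac{x_v^2}T\right)\geq\Delta T-\frac{\Delta+3}T .
\]

Let $c$ be a vertex of height $\tau$. It is full, because $R>1$. If $|N[b]\cap N[c]|\geq5$, then the paths of length at most $2$ show that the resistance between $b$ and $c$ is at most $\frac25$. This would give $R\leq1+\frac1{\Delta-1}+\frac25$. We can therefore choose $\Delta-3$ vertices in $N[c]\setminus N[b]$, and by \eqref{flow} they have $\sum x_v^2\leq(\Delta-3)\tau^2+2\tau+1$. Let $X$ consist of these vertices and $N[b]$. Then \eqref{key} with $\varepsilon=\frac5{2\Delta}$ gives
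\begin{equation}\label{last}
(2\Delta-3)T-\frac{\Delta+4+(\Delta-3)\tau^2+2\tau}T\leq3.5\Delta-1.5+\frac{2.5}{\Delta}\leq3.5\Delta-1 .
\end{equation}
If $D\geq6$, then $T\geq\frac72$ and $\tau\leq2$. The left side of \eqref{last} is then at least $\frac{39}7\Delta-\frac{131}{14}$, which exceeds $3.5\Delta-1$ for $\Delta\geq5$. If $D=5$ and $\Delta\geq50$, then $\tau\leq\frac32+\frac5{2\Delta}$ shows that the numerator in \eqref{last} is at most $3.25\Delta+8$. The left side is then at least $3.7\Delta-10.7>3.5\Delta-1$. These contradictions prove the inequality.

For the last assertion, let $\Delta\geq5$ be odd and let $\ell=D-4$. Start with a path $c_0\dots c_\ell$ and attach the following disjoint graphs.
\begin{itemize}
\item Let $F$ be obtained from $K_{\Delta+2}$ by deleting the edges of a path $p\,a\,b\,w\,p'$ and a perfect matching on the other $\Delta-3$ vertices. Join $a$ and $b$ to $c_0$.
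\item Delete from $K_{\Delta+1}$ a matching covering $\Delta-3$ vertices, and join these vertices to $c_0$.
\item For each $0<i<\ell$, take the complement of the disjoint union of an edge and a path on $\Delta$ vertices. Join the $\Delta-2$ inner vertices of that path to $c_i$.
\item Give $c_\ell$ a set of $\Delta-1$ children, give each child $\Delta-1$ children, and place a $(\Delta-1)$-regular circulant graph on the $(\Delta-1)^2$ grandchildren.
\end{itemize}
The vertex $w$ has degree $\Delta-1$ and all others have degree $\Delta$. Each new vertex is within distance $2$ of the $c_i$ at which it was attached. So the diameter is $\ell+4=D$, attained by $w$ and a grandchild.

Let $f=1$ on $F$, and let $f=\frac32+i$ on $c_i$ and on the other vertices attached at $c_i$. Then $\cE(f)=1+\frac12+\ell=T$ and $\|f\|^2\geq T^2(\Delta-1)^2$, while $n=\Delta^2+O(D\Delta)$. Hence $\Phi(G)\geq T-o(1)$ as $\Delta\to\infty$. Together with the inequality, this gives $\Phi(G)\to T$.
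\end{proof}

Only finitely many graphs have diameter $5$ and $\Delta<50$, so we obtain the following.

\begin{corollary}
Over the connected irregular graphs of diameter $D$,
\[
\inf n(\Delta-\lambda_1)=\frac2{2D-5}\quad(D\geq6),\qquad
\liminf_{n\to\infty}n(\Delta-\lambda_1)=\frac2{2D-5}\quad(D\geq5).
\]
\end{corollary}

\section{The resistance to a set dominating at distance two}

\begin{proof}[Proof of Theorem \ref{res}]
We may assume that $R=R(U)>\frac32$. Then all deficient vertices lie in $W=V\setminus U$. Send a unit current from $o$ to $U$, and let $\varphi$ be its potential. Thus $\varphi(o)=R$, $\varphi=0$ on $U$, and $\varphi$ is harmonic on $W$.

Let $e_1,\dots,e_m$ be the edges between $W$ and $U$, and let $a_i$ be the end of $e_i$ in $W$. The $a_i$ need not be distinct. The current on $e_i$ is $g_i=\varphi(a_i)$, and we number the edges so that $g_1\geq\dots\geq g_m$. Put $g_{m+1}=0$ and
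\[
r_i=1-g_1-\dots-g_i=\sum_{j>i}g_j .
\]
Call $S$ an \emph{upper set} if $o\in S\subseteq W\cup\{o\}$ and no vertex outside $S$ has larger potential than a vertex of $S$. All edges leaving such a set carry current outwards, with total $1$. We repeatedly use the following consequence: if an upper set contains $a_1,\dots,a_i$, then the edges leaving it other than $e_1,\dots,e_i$ carry total current $r_i$.

List $W$ as $v_1,v_2,\dots$ in order of decreasing potential. Put $\varphi_j=\varphi(v_j)$, with $\varphi_j=0$ for $j>|W|$. Finally, let
\[
q_0=R,\qquad q_i=\min\left(g_i,\varphi_{i(\Delta+1)}\right)\quad(1\leq i\leq m+1).
\]

\medskip\noindent\textbf{Claim 1.} \emph{For $0\leq i\leq m$ we have $\sum_{j>i\Delta}(\varphi_j-g_{i+1})_+\leq r_i$.}

\smallskip
Each $a_j$ has a neighbour in $U$, so $N[a_1]\cup\dots\cup N[a_i]$ contains at most $i\Delta$ vertices of $W$. Let $v$ be any other vertex of $W$ with $\varphi(v)>g_{i+1}$. It is not one of the $a_j$, so it is adjacent to some $a_j$ outside $\{a_1,\dots,a_i\}$. This edge carries at least $\varphi(v)-g_{i+1}$. It leaves the upper set $\{\varphi>g_{i+1}\}\cup\{a_1,\dots,a_i\}$ and is not among $e_1,\dots,e_i$. Summing over $v$ proves the claim.

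Taking $i=1$ and using $q_1\leq g_1=1-r_1$, we obtain
\begin{equation}\label{twothirds}
q_1\leq g_2+r_1\leq2r_1,\qquad q_1\leq\tfrac23 .
\end{equation}

\medskip\noindent\textbf{Claim 2.} \emph{If $0\leq i\leq m$ and $q_i>g_{i+1}>q_{i+1}$, then there are integers $n_+,n_-\geq0$ with $n_++n_-=\Delta-1$ and}
\[
n_+(q_i-g_{i+1})\leq2r_i,\qquad n_-(g_{i+1}-q_{i+1})\leq2r_{i+1}.
\]

Here $q_{i+1}=\varphi_{(i+1)(\Delta+1)}$. So the set $Y=\{q_{i+1}<\varphi<q_i\}\subseteq W$ has at most $\Delta$ vertices. It contains $a_{i+1}$ but none of $a_1,\dots,a_i$. Since $G$ is simple, every vertex of $Y$ has an edge of $G^+$ leaving $Y$. Consider the $\Delta-1$ edges at $a_{i+1}$ other than $e_{i+1}$, and extend each one that stays in $Y$ by an edge leaving $Y$. We get $\Delta-1$ edge-disjoint paths that avoid $e_1,\dots,e_{i+1}$. Say that $n_+$ of them end at potential at least $q_i$, and $n_-$ at potential at most $q_{i+1}$.

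On paths of the first kind, every first edge along which $\varphi$ rises leaves $\{\varphi>g_{i+1}\}$, and every second edge leaves $\{\varphi\geq q_i\}$. Their total rise is therefore at most $2r_i$. On paths of the second kind, every first edge along which $\varphi$ falls leaves $\{\varphi\geq g_{i+1}\}$, and every second edge leaves $\{\varphi>q_{i+1}\}$. Their total fall is at most $2r_{i+1}$. This proves the claim.

\medskip\noindent\textbf{Claim 3.} \emph{Let $G$ be special and $\Delta\geq5$. Put $\eta=\frac12+\frac1{\Delta+1}$. Then $q_i-g_{i+1}\leq\eta r_i$ for $1\leq i\leq m$.}

\smallskip
Claim 1 gives $i(q_i-g_{i+1})\leq r_i$, which suffices for $i\geq2$. For $i=1$, put
\[
\gamma=q_1-g_2,\qquad\rho=r_1-\gamma,\qquad t=\varphi_{\Delta+2}-g_2 .
\]
We may assume that $\gamma>\rho$. By Claim 1,
\begin{equation}\label{rest}
\sum_{j\geq\Delta+2}(\varphi_j-g_2)_+\leq\rho .
\end{equation}
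So $t\leq\rho<\gamma$, and the upper set $S=\{\varphi\geq q_1\}$ equals $\{o,v_1,\dots,v_{\Delta+1}\}$. The edge $e_1$ leaves $S$. Some vertex of $S\cap W$ lies outside $N[a_1]$, and as in Claim 1 it has an edge $e'\neq e_1$ to a vertex of potential at most $g_2$. This edge leaves $S$ and carries at least $\gamma$. The remaining edges leaving $S$ thus carry at most $\rho$ in total.

At least one such edge exists. To see this, let $w$ be the deficient vertex. If $d_w=\Delta-1$, then the degree sum of $S$ in $G^+$ is $\Delta(\Delta+1)+1$, so an odd number of edges leave $S$. If $d_w=1$, then $w\in S$ by the maximum principle. Each of the $\Delta$ vertices of $S\setminus\{o,w\}$ has a neighbour outside $S\setminus\{o,w\}$, and only one is adjacent to $w$. So at least $\Delta-1$ edges leave $S$.

A third edge leaving $S$ carries at least $\gamma-t$, so $\gamma-t\leq\rho$. Hence both $t$ and $\gamma-t$ are at least $\gamma-\rho>0$. The vertex $v=v_{\Delta+2}$ has potential strictly between $g_2$ and $g_1$. So it has no neighbour in $U$ and is not an end of $e_1$ or $e'$. Let $k$ of its edges go to $S$. The current entering $v$ is at most $\rho$, which gives $k(\gamma-t)\leq\rho$. The same current leaves $v$ towards its other $\Delta-k$ neighbours, so \eqref{rest} gives $(\Delta-k+1)t\leq2\rho$. Adding these inequalities, we get $(\Delta+1)(\gamma-\rho)\leq3\rho\leq2r_1$. Since $2\gamma=r_1+(\gamma-\rho)$, the claim follows.

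\medskip\noindent\textbf{Claim 4.} \emph{If $G$ is special, then $q_1\leq\alpha r_1$, where $\alpha=\frac{\Delta+1}{\Delta-1}$.}

\smallskip
For $\Delta=3$ this is \eqref{twothirds}. For $\Delta\geq5$ we prove $q_i\leq\alpha r_i$ by downward induction, starting from $q_{m+1}=0$. Let $1\leq i\leq m$, and suppose that $q_{i+1}\leq\alpha r_{i+1}$ but $q_i>\alpha r_i$. Write $g=g_{i+1}=r_i-r_{i+1}$. Using Claim 3, we have
\[
\frac{2r_i}{\Delta-1}+r_{i+1}<q_i-g\leq\eta r_i,
\]
and in particular $r_i>0$. If $g>q_{i+1}$, then Claim 2 gives
\[
n_-\geq\Delta-1-\frac{2r_i}{q_i-g}>\frac{(\Delta-1)r_{i+1}}{q_i-g}\geq\frac{(\Delta-1)r_{i+1}}{\eta r_i},
\]
and hence $g-q_{i+1}\leq2\eta r_i/(\Delta-1)$. The last inequality is trivial if $g\leq q_{i+1}$. Combining it with $q_{i+1}\leq\alpha(r_i-g)$ gives $2\Delta g\leq(\Delta+1+2\eta)r_i$. Since $2\eta(\Delta+1)=\Delta+3$, we conclude that
\[
q_i\leq g+\eta r_i\leq\frac{\Delta+2}{\Delta}\,r_i<\alpha r_i .
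\]
This contradiction proves the claim.

\medskip
We can now bound $R$. A deficient vertex $v$ receives the current $I_v=k_v(R-\varphi(v))$ from $o$ and passes it on through its edges in $G$. By Claim 1 with $i=0$,
\begin{equation}\label{star}
(d_v+1)(\varphi(v)-g_1)=I_v+\sum_{u\in N[v]}(\varphi(u)-g_1)\leq I_v+1 .
\end{equation}

Suppose first that there are at least two deficient vertices, and choose one with $I_v\leq\frac12$. If $d_v\geq2$, then \eqref{star} gives
\[
R-g_1\leq\frac1{2(\Delta-d_v)}+\frac3{2(d_v+1)}\leq\frac12+\frac3{2\Delta};
\]
by convexity it suffices to check $d_v=2$ and $d_v=\Delta-1$. If $d_v=1$, then $v$ or its neighbour is one of the $a_j$. So $\varphi(v)\leq g_1+\frac12$ and $R-g_1\leq\frac12+\frac1{2(\Delta-1)}$. In both cases
\[
R\leq\frac32+\frac3{2\Delta}-r_1 .
\]
It remains to exclude $\Delta\geq8$. In that case $R>\frac32$ forces $r_1<\frac3{16}$, and \eqref{twothirds} gives $g_1-q_1\geq1-3r_1>2r_1$. Also $q_0-g_1>\frac12$. Claim 2 with $i=0$ now gives $n_+\leq3$ and $n_-=0$, which is impossible.

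Assume now that $w$ is the only deficient vertex, and let $d=d_w$. Then $I_w=1$ and $R=\varphi(w)+\frac1{\Delta-d}$. We show that
\begin{equation}\label{top}
\varphi(w)\leq q_1+\max\left(\frac2{d+1},\frac{2-q_1}d\right).
\end{equation}
If $q_1=g_1$, this follows from \eqref{star}. Otherwise $Y=\{v\in W:\varphi(v)>q_1\}$ has at most $\Delta$ vertices and contains $a_1$. Each $v\in Y\setminus\{w\}$ has an edge leaving the upper set $Y\cup\{o\}$, and this edge carries at least $\varphi(v)-q_1$. For $a_1$ we use $e_1$, which carries $\varphi(a_1)$. Whether or not $a_1=w$, it follows that $\sum_{v\in Y\setminus\{w\}}(\varphi(v)-q_1)\leq1-q_1$. Hence $d(\varphi(w)-q_1)\leq1+(1-q_1)$, which proves \eqref{top}. The right side of \eqref{top} is nondecreasing in $q_1$.

If $2\leq d\leq\Delta-2$, then \eqref{twothirds}, \eqref{top} and convexity give
\[
R\leq\frac23+\frac2{d+1}+\frac1{\Delta-d}\leq\max\left(\frac43+\frac1{\Delta-2},\ \frac76+\frac2{\Delta-1}\right).
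\]
This is at most $\frac32+\frac3{2\Delta}$ for $\Delta\geq4$, and at most $\frac32$ for $\Delta\geq8$. The theorem is thus proved when $G$ is not special.

If $d=\Delta-1$, then Claim 4 and $r_1\leq1-q_1$ give $q_1\leq\frac12+\frac1{2\Delta}$. By \eqref{top},
\[
R\leq\frac32+\max\left(\frac5{2\Delta},\ \frac1\Delta+\frac1{\Delta-1}\right)=\frac32+\frac5{2\Delta}.
\]

Finally, let $d=1$ and let $b$ be the neighbour of $w$. Then $R=\frac1{\Delta-1}+1+\varphi(b)$, so $b\notin U$. Since $w$ is within distance $2$ of $U$, the vertex $b$ is one of the $a_j$, and $\varphi(b)=g_1$ by the maximum principle. If $g_1>q_1$, apply Claim 2 with $i=0$. A path of the first kind must end at $o$, and so must pass through $w$. Thus $n_+\leq1$ and $(\Delta-2)(g_1-q_1)\leq2r_1$. This also holds if $g_1=q_1$. By Claim 4,
\[
g_1\leq\left(\alpha+\frac2{\Delta-2}\right)r_1\leq\frac{\Delta+2}{\Delta-2}(1-g_1).
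\]
Hence $g_1\leq\frac12+\frac1\Delta$ and $R\leq\frac32+\frac1\Delta+\frac1{\Delta-1}\leq\frac32+\frac5{2\Delta}$.
\end{proof}

\section{Fixing the maximum degree}

The examples in Theorem \ref{main} have large degree. Let $\Phi(\Delta,D)$ be the maximum of $\Phi(G)$ over the connected irregular graphs with maximum degree $\Delta$ and diameter at most $D$. Then $\Delta-\lambda_1\geq1/(n\Phi(\Delta,D))$ is the best bound of its form. In this section the implied constants may depend on $\Delta$.

\begin{theorem}\label{fixed}
For fixed $\Delta\geq3$ and $D\to\infty$,
\[
\Phi(\Delta,D)=\begin{cases}
D-2\log_{\Delta-1}D+O(\ln\ln D)&\text{if $\Delta$ is odd},\\
D-3\log_{\Delta-1}D-\ln D+O(\ln\ln D)&\text{if $\Delta$ is even}.
\end{cases}
\]
\end{theorem}
\begin{proof}
We begin with a construction. Let $\kappa=2$ for odd $\Delta$ and $\kappa=3$ for even $\Delta$. Put $h=\lceil\kappa\log_{\Delta-1}D\rceil$ and $\ell=D-h-2(\Delta+2)$, and take a path $z_0\dots z_\ell$. If $\Delta$ is even, also join each $z_{i-1}$ to $z_i$ by a new path of length $2m_i$, where $m_i=\min(i,\ell+1-i)$. The resulting chain has $O(D^{\kappa-1})$ vertices and diameter $\ell$. The resistance $\rho$ between its ends is $\ell$ for odd $\Delta$. For even $\Delta$ it is
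\[
\rho=\sum_{i=1}^\ell\left(1-\frac1{2m_i+1}\right)=\ell-\ln D+O(1).
\]
At $z_\ell$, root a tree with all leaves at depth $h$, in which the root has two children and every other internal vertex has $\Delta-1$. Add a perfect matching on the leaves. The diameter is now at most $\ell+h$. All degrees are at most $\Delta$, and they are even if $\Delta$ is even.

Next raise every degree to $\Delta$ by attaching small graphs. For odd $\Delta$, take a graph of order $\Delta+2$ whose complement consists of a path on three vertices and a matching, and attach it by one edge at its vertex of degree $\Delta-1$. For even $\Delta$, take $K_{\Delta+1}$ minus an edge and join both ends of that edge to the same vertex. Finally, delete an edge lying on a cycle in one of the graphs attached at $z_0$. We obtain a connected irregular graph $G$ of diameter at most $D$ and order $n=\Omega(D^\kappa)$.

On the chain, let $f$ be the potential of a unit current, with $f_{z_0}=0$ and $f_{z_\ell}=\rho$. Extend $f$ to the tree and the attached graphs so that it does not change along any further edge. Then $\cE(f)=\rho$, and $f=\rho$ at all but $O(D^{\kappa-1})$ vertices. Hence $\Phi(G)\geq\rho-O(1)$, which gives the lower bound.

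For the upper bound, let $G$ attain $\Phi=\Phi(\Delta,D)$, so that $\Phi\geq D-O(\ln D)$. We use the heights of Section 2. Let $w$ be a deficient vertex, and now put $h=\lfloor\log_{\Delta-1}n\rfloor$. Counting vertices by their distance from $w$ gives $n\leq s_{D+1}<(\Delta-1)^{D+1}$, so $h\leq D$.

Let $\tau$ be the largest height in $B(w,D-h)$, and let $y=(x-\tau)_+$. Since $s_1+\dots+s_h\leq2n$, Lemma \ref{tree} and \eqref{split} give $\|y\|\leq2n\mu\|x\|=2\|x\|/\Phi$. Moreover, $\Phi\sqrt n\leq\|x\|\leq\tau\sqrt n+\|y\|$. It follows that $\Phi\leq\tau+2$.

Take a path $w=z_0,\dots,z_l$ with $l\leq D-h$ that ends at height $\tau$, and put $\sigma_i=1-(x_{z_i}-x_{z_{i-1}})\geq0$. Since $x_w\leq1$,
\begin{equation}\label{slack}
\Phi\leq l+3-\sum_i\sigma_i\leq D-\log_{\Delta-1}n+4-\sum_i\sigma_i .
\end{equation}
In particular, $l=D-O(\ln D)$, $\sum_i\sigma_i=O(\ln D)$, and $i-O(\ln D)\leq x_{z_i}\leq i+1$.

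Let $M$ be the number of vertices of height at most $D/2+1$. All heights are at most $D+1$ and their average is $\Phi$, so $MD/2\leq n(D+1-\Phi)$. Thus
\begin{equation}\label{mass}
n=\Omega(MD/\ln D).
\end{equation}
The path shows that $M\geq D/2$, and so \eqref{slack} and \eqref{mass} settle the odd case.

Let $\Delta$ be even. For each $i$ with $\sigma_i<\frac14$, consider the open interval $J_i=(x_{z_{i-1}},x_{z_i})$. By \eqref{flow}, these intervals are disjoint, and any edge other than $z_{i-1}z_i$ that crosses a point of $J_i$ has weight at most $\sigma_i$. Every point of $J_i$ is crossed by such an edge, because all cuts of $G^+$ have even size. So $\sigma_i>0$, and every point of $J_i$ is within $\sigma_i/2$ of a height.

It follows that $J_i$ contains $\Omega(1/\sigma_i)$ heights. Since $\sum_i\sigma_i=O(\ln D)$, at least $D/5$ indices $i\leq D/2$ have $\sigma_i=O(\ln D/D)$. Hence $M=\Omega(D^2/\ln D)$, and \eqref{mass} gives $n=\Omega(D^3/\ln^2D)$.

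Now let $C\ln D\leq i\leq D-C\ln D$, where $C$ is a large constant, and suppose that $\sigma_i<\frac14$. The heights of $z_0$ and $z_l$ lie outside $J_i$. Choose a vertex $v$ whose height is within $\sigma_i/2$ of the midpoint of $J_i$. A path from $v$ needs at least $\frac1{2\sigma_i}-1$ steps to leave $J_i$, and it first does so at height $i+O(\ln D)$. Each further step changes the height by at most $1$. Since $v$ is within distance $D$ of both $z_0$ and $z_l$, we get
\[
\frac1{2\sigma_i}\leq\min(i,D-i)+O(\ln D).
\]
This is also true when $\sigma_i\geq\frac14$. Summing over $i$ gives $\sum_i\sigma_i\geq\ln D-O(\ln\ln D)$. Substituting this and the bound on $n$ in \eqref{slack} finishes the proof.
\end{proof}

The graphs constructed above are regular graphs with one edge removed. This gives the following extension of Zhu's result for $\Delta=3$.

\begin{corollary}
For every $\Delta\geq3$, the largest $c$ such that $\Delta-\lambda_1>c/(nD)$ holds for all connected irregular graphs of maximum degree $\Delta$ is $c=1$. The same is true if we consider only graphs obtained from a $\Delta$-regular graph by deleting one edge.
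\end{corollary}

\section{Final Remarks}

The inequality of Theorem \ref{main} fails for $D=3$ and $D=4$. The last section of \cite{C} describes graphs of order $2D+1$ and diameter $D$ with one vertex of degree $2$ and all other degrees $3$. For $D=3$, the all-ones vector gives $\Phi\geq1>\frac12$. For $D=4$, take the values $2,3,4,5,5$ at distances $0,1,2,3,4$ from the vertex of degree $2$. This gives $\Phi\geq\frac{154}{90}>\frac32$. We have not determined the best constants for $D\leq4$.

For $D=5$, our proof leaves open the finitely many graphs with $\Delta<50$. We expect the inequality to hold for them too, but there is little room. Take $K_4$ minus an edge, join one of its vertices of degree $2$ to the root of a complete binary tree of depth $2$, and place a $4$-cycle on the leaves. This graph has $11$ vertices and diameter $5$, and numerically $\Phi\approx2.48$.

\begin{thebibliography}{99}

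\bibitem{CS} H. Cha and H. Shan, Asymptotic maximum spectral radius of nonregular graphs, arXiv:2610.04947 (2026).

\bibitem{C} S. M. Cioab\u{a}, The spectral radius and the maximum degree of irregular graphs, \emph{Electron. J. Combin.} 14 (2007), R38; arXiv:math/0702627.

\bibitem{CGN} S. M. Cioab\u{a}, D. A. Gregory and V. Nikiforov, Extreme eigenvalues of nonregular graphs, \emph{J. Combin. Theory Ser. B} 97 (2007), 483--486.

\bibitem{DS} P. G. Doyle and J. L. Snell, \emph{Random Walks and Electric Networks}, Mathematical Association of America, 1984.

\bibitem{FKC} L. Fan, L. Kang and Y. Chen, Nonregular graphs of odd maximum degree with maximum spectral radius, arXiv:2609.28706 (2026).

\bibitem{HY} Z. Huang and C. Yang, Extremal spectral radius of nonregular graphs with a fixed odd maximum degree, arXiv:2609.26044 (2026).

\bibitem{Liu} L. Liu, Extremal spectral radius of nonregular graphs with prescribed maximum degree, \emph{J. Combin. Theory Ser. B} 169 (2024); arXiv:2203.10245.

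\bibitem{Shi} L. Shi, The spectral radius of irregular graphs, \emph{Linear Algebra Appl.} 431 (2009), 189--196.

\bibitem{Zhang} W. Zhang, A new result on spectral radius and maximum degree of irregular graphs, \emph{Graphs Combin.} 37 (2021).

\bibitem{Zhu} H. Zhu, The maximum relaxation time of a random walk on regular graphs, arXiv:2609.06818 (2026).

\end{thebibliography}

\end{document}
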